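\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Ar}{\mathcal{A}}
\newcommand{\Hol}{\mathcal{O}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\tf}{\tilde f}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{On the existence of proper minimal surfaces in $\R^3$ with arbitrary conformal type, quadratic curvature decay and almost quadratic area growth\thanks{2020 Mathematics Subject Classification: Primary 53A10.\newline Key words and phrases: Minimal surfaces, conformal type, area growth, lacunary series.}}
\author{Claude}
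\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Upper bounds for the area or the curvature of a proper minimal immersion $X:M\to\R^3$ restrict the conformal structure of $M$. Let $K_X$ be the Gauss curvature, and let $\Ar_X(R)$ be the area of $\{|X|<R\}$ in the induced metric. A classical criterion (see \cite{gri}) says that $M$ is parabolic if $\int^\infty R\,dR/\Ar_X(R)=\infty$. In fact $\Ar_X(R)/(R^2\log R)\to\infty$ whenever $M$ is hyperbolic \cite[Lemma 3.2]{cm}. As for the curvature, Meeks, P\'erez and Ros \cite{mpr} showed that a complete embedded minimal surface on which $|K_X||X|^2$ is bounded has finite total curvature. It is therefore a finitely punctured compact Riemann surface.

Without such bounds there are no restrictions. Morales \cite{morales} disproved a conjecture of Meeks and Sullivan by constructing a proper conformal minimal immersion of the unit disk $\D$. Ferrer, Mart\'{\i}n and Meeks \cite{fmm} obtained examples with arbitrary orientable topology. Alarc\'on and L\'opez \cite{al} proved that every open Riemann surface has a proper conformal minimal immersion in $\R^3$, with any given flux and even with a proper projection to a plane. Later versions include approximation and interpolation \cite{afl}, parameters \cite{af1} and symmetries \cite{af2}. As far as we know, none of these constructions bounds the area or the curvature from above. In the other direction, Colding, Mart\'{\i}n and Minicozzi \cite{cmm} have produced proper minimal disks whose area grows at least exponentially.

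It is then natural to ask whether bounded curvature, or polynomial area growth, would rescue the conjecture. We show that every conformal structure occurs under much stronger bounds, both imposed at once.

\begin{theorem}\label{main}
There is an absolute constant $C_0$ with the following property. Let $M$ be an open Riemann surface, and let $\Theta:[1,\infty)\to(0,\infty)$ be a nondecreasing function such that
\begin{equation}\label{dini}
\int_1^\infty\frac{dR}{R\,\Theta(R)}<\infty .
\end{equation}
Then there exists a proper conformal minimal immersion $X:M\to\R^3$ such that:
\begin{enumerate}[(i)]
\item $\Ar_X(R)=o(R^2\Theta(R))$ as $R\to\infty$;
\item $\limsup |K_X||X|^2\leq C_0$ at infinity of $M$;
\item $|K_X||X|^2\to0$ at infinity of $M$, if $M$ has finite topology.
\end{enumerate}
Moreover, every nonflat conformal minimal immersion $X_0:M\to\R^3$ is a limit, uniformly on compact sets, of such immersions with the same flux as $X_0$.
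\end{theorem}

For instance, every open Riemann surface is a properly immersed minimal surface with bounded curvature and with $\Ar_X(R)=o(R^2\log R\,(\log\log R)^2)$.

The theorem is sharp in two respects (see Remark \ref{sharp}). If $M$ is any hyperbolic surface, then (\ref{dini}) is also necessary for (i). If $M$ has infinite topology, then the upper limit in (ii) is always at least $1$. The theorem also shows that embeddedness cannot be replaced by properness in the result of \cite{mpr}, even for disks with $|K_X||X|^2\to0$. We do not determine the best value of $C_0$, and we do not claim that our surfaces project properly to a plane.

The immersion $X$ is the limit of proper minimal immersions of larger and larger domains of $M$. Each of them is given by a lacunary series. Near the boundary, its Weierstrass data behave on a small scale like an exponential function times a fixed null vector. The primitive of such data is again null, and the real part of a null vector is comparable to the whole vector. This gives properness, and it gives the area and the curvature too. Lemma \ref{key} passes from one domain to the next. The exponential description fails near finitely many saddle points, where the topology changes, and there we insert an explicit model with no periods.

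Several tools come from earlier work. Abakumov and Doubtsov \cite{ad} obtained pairs of holomorphic functions on $\D$ with prescribed growth by approximating a convex function by a piecewise linear one and separating alternate terms of the resulting lacunary series. We use the same device. Brito \cite{brito} used series with Hadamard gaps to construct complete minimal surfaces in a slab. Our way of preserving periods (Lemma \ref{spray}) is the one in \cite{al,afl}.

\section{Background and Notation}

We write $\Hol(M)$ for the holomorphic functions on the connected open Riemann surface $M$. We use the theorems of Runge and Weierstrass on $M$, and the theorem of Behnke and Stein that the periods of a holomorphic $1$-form on an open Riemann surface can be prescribed \cite[Chapter 3]{forster}. A relatively compact domain $\Omega$ is {\em Runge} if $M\setminus\Omega$ has no compact component. The notation $a\asymp b$ means that $a/b$ lies between two positive constants.

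\subsection{The spinor representation}

For $s=(u,v)\in\C^2$ put
$$Q(s)=\bigl(u^2-v^2,\ \ii(u^2+v^2),\ 2uv\bigr).$$
This is a null vector, and $|\re Q(s)|=|s|^2$. Let $X_0:M\to\R^3$ be a nonflat conformal minimal immersion. Such immersions exist, with any flux, by \cite[Theorem I]{al}. Write its Gauss map as $v_0/u_0$, where $u_0,v_0\in\Hol(M)$ have no common zeros. Then $2\partial X_0=Q(s_0)\,\omega$, where $s_0=(u_0,v_0)$ and $\omega$ is a holomorphic $1$-form without zeros.

We fix $X_0$, $s_0$ and $\omega$. For functions on $M$ we write $h'=dh/\omega$. If $z\in M$ and $a\in\C$ is small, $z+a$ is the translate of $z$ in a local coordinate whose differential is $\omega$.

Let $s$ be a holomorphic map from a domain of $M$ to $\C^2\setminus\{0\}$ such that $\re (Q(s)\omega)$ is exact. Then $X=\re\int Q(s)\omega$ is a conformal minimal immersion. Its metric is $|s|^4|\omega|^2$, and
\begin{equation}\label{curv}
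K_X=-4\,|\det(s,s')|^2/|s|^8 .
\end{equation}
In the induced metric $\Delta|X|^2=4$. Hence, if $\{|X|\le R\}$ is compact and $R$ is a regular value of $|X|$,
\begin{equation}\label{flux}
\int_{|X|=R}\bigl|\nabla\log|X|\bigr|=\frac{2\Ar_X(R)}{R^2}.
\end{equation}
Also, $\log|X|$ is subharmonic. So, if $D$ is a relatively compact open set with smooth boundary and $|X|>R$ outside $D$, the divergence theorem gives
\begin{equation}\label{area}
\frac{2\Ar_X(R)}{R^2}\le\int_{\partial D}\frac{|s|^2}{|X|}\,|\omega| .
\end{equation}
This holds for critical values $R$ as well, by approximation from below.

\subsection{A lacunary series}

Fix $\Theta$ as in the theorem. Put $H_m=\sum_{1\le i<m}i^2$ and $\theta_m=\Theta(e^{H_{m-1}})$. By (\ref{dini}), $\sum m^2/\theta_m<\infty$. We choose a nondecreasing sequence of positive integers $q_m$, $m\geq1$, such that the numbers $n_m=mq_m$ satisfy
\begin{equation}\label{seq}
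\frac{n_{m+1}}{n_m}\to1,\qquad n_m=O(m^4),\qquad n_m=o(\theta_m),\qquad\sum_m\frac m{q_m}<\infty .
\end{equation}
To do so, take $a_j>0$ with $a_j\theta_j\to\infty$ and $\sum j^2a_j<\infty$, and let $y_m=\sum_ja_j\min\{1,(j/m)^3\}$. Then $y_m$ is nonincreasing, $m^3y_m$ is nondecreasing, and $\sum my_m\le2\sum j^2a_j$. Furthermore $y_m\ge\frac18\sum_{m/2\le j\le m}a_j$, so that $y_m\theta_m/m\to\infty$. Thus $q_m=\lceil1/y_m\rceil$ works.

We define
$$t_m=-\sum_{i\ge m}\frac i{q_i},\qquad d_m=\frac{t_m+t_{m+1}}2,\qquad L_m(t)=H_m+n_m(t-t_m),$$
and $c_m=e^{L_m(0)}$. Then $|c_m\zeta^{n_m}|=e^{L_m(\log|\zeta|)}$. Since $L_m(t_{m+1})=H_{m+1}$, we have
\begin{equation}\label{diff}
L_{m+1}(t)-L_m(t)=(n_{m+1}-n_m)(t-t_{m+1}).
\end{equation}
In particular $c_m$ is increasing. Note also that $c_m\ge e^{H_m}$ and
\begin{equation}\label{long}
n_m(d_{m+1}-d_m)\ge m^2/2 .
\end{equation}
Let $e_m=(1,0)$ for even $m$, and $e_m=(0,1)$ for odd $m$. For $\ell\geq0$ we set
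$$S_\ell(\zeta)=\sum_{m>\ell}c_m\zeta^{n_m}e_m .$$

\begin{lemma}\label{gap}
\begin{enumerate}[(a)]
\item As $m\to\infty$,
\begin{align*}
\sum_{i<m}e^{L_i(t)}&=o\bigl(e^{L_m(t)}\bigr)&&\text{uniformly for }t\ge d_m,\\
\sum_{i>m}n_ie^{L_i(t)}&=o\bigl(n_me^{L_m(t)}\bigr)&&\text{uniformly for }t\le d_m.
\end{align*}
\item The series $S_\ell$ converges on $\D$. On each compact subset of $\D$ it is $O(e^{-\eta\ell})$ for some $\eta>0$.
\item Fix $c>0$, and let $\sigma=(\sigma^1,\sigma^2)\in\C^2$ satisfy $|\sigma|\le1/c$ and $|\sigma^2|\ge c$. For $\zeta\in\D$ put $t=\log|\zeta|$ and
$$m=\min\{i\ge\ell:t<d_{i+1}\},\qquad\widetilde W=\max\bigl\{1,\ \max_{i>\ell}e^{L_i(t)}\bigr\}.$$
Then, as $\ell\to\infty$ through odd values, uniformly in $\sigma$ and $\zeta$,
$$|\sigma+S_\ell|\asymp\widetilde W,\qquad\zeta\frac{dS_\ell}{d\zeta}=n_m(\sigma+S_\ell)+\bigl(O(n_\ell)+o(n_m)\bigr)\widetilde W .$$
\end{enumerate}
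\end{lemma}

\begin{proof}
Put $x_i=|n_i-n_m|/q_m$. Since $q_i$ is nondecreasing, $x_i\ge|i-m|$. For the terms of either sum in (a), formula (\ref{diff}) gives $L_i(t)-L_m(t)\le-mx_i/2$. Together with $n_i/n_m\le e^{x_i}$, this proves (a). If $t\le d_m-\eta$ and $i>m$, it also gives $L_i(t)\le L_m(d_m)-\eta n_i$. This proves (b), because $d_m\to0$ and $n_i\geq i$.

In (c), suppose first that $m>\ell$. Then $d_m\le t<d_{m+1}$ and $\widetilde W\ge e^{H_m}$. By (a), $\sigma+S_\ell$ equals the sum of the terms of indices $m$ and $m+1$, up to $o(\widetilde W)$. The same holds for $\zeta\,dS_\ell/d\zeta$, up to $o(n_m\widetilde W)$. The two terms are orthogonal and $n_{m+1}/n_m\to1$, so both estimates follow.

If $m=\ell$, then (a) gives $\sigma+S_\ell=\sigma+c_{\ell+1}\zeta^{n_{\ell+1}}(1,0)+o(\widetilde W)$ and $\zeta\,dS_\ell/d\zeta=O(n_\ell\widetilde W)$. We conclude because $\sigma$ and $(1,0)$ are uniformly linearly independent.
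\end{proof}

\subsection{Lemniscates and periods}

A {\em lemniscate} is a pair $(\Omega,f)$, where $\Omega$ is a connected, smoothly bounded Runge domain of $M$, and $f\in\Hol(M)$ satisfies $|f|<1$ in $\Omega$, while $|f|=1$ and $df\neq0$ on $\partial\Omega$. We write $(\Omega,f)\prec(\tO,\tf)$ if $\overline\Omega\subset\tO$ and:
\begin{enumerate}[({L}1)]
\item $|f|>1$ on $(\tO\cup\partial\tO)\setminus\overline\Omega$;
\item $\langle\nabla\log|f|,\nabla\log|\tf|\rangle>0$ on $\partial\tO$;
\item the critical points of $f$ in $\tO\setminus\overline\Omega$ are nondegenerate, and at each of them $|f|<\min_{\partial\tO}|f|$.
\end{enumerate}
The finitely many points in (L3) are called the {\em saddles}. The next lemma is a form of Hilbert's lemniscate theorem.

\begin{lemma}\label{exh}
There are lemniscates $(\Omega_1,f_1)\prec(\Omega_2,f_2)\prec\cdots$ such that $\bigcup\Omega_j=M$ and $\Omega_1$ contains a given compact set. If $M$ has finite topology, they can be chosen with no saddles.
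\end{lemma}

\begin{proof}
Exhaust $M$ by connected Runge domains $U_j\Subset U_{j+1}$ with analytic boundaries, with the given set inside $U_1$. Put $V_j=\overline{U_{j+1}}\setminus U_j$. If $M$ has finite topology, we arrange that each $V_j$ is a union of annuli. Every component of $V_j$ meets both $\partial U_j$ and $\partial U_{j+1}$. Let $h_j$ be the harmonic function on $V_j$ equal to $0$ on $\partial U_j$ and to $1$ on $\partial U_{j+1}$. It extends harmonically across $\partial V_j$, where its gradient is normal and nonzero. On an annulus it has no critical points.

We show that, on a neighborhood of $V_j$, the function $h_j$ is a uniform limit of functions $\frac1n\log|f|$ with $n\in\mathbb N$ and $f\in\Hol(M)$. For small $\eta>0$, extend $\max\{h_j,-\eta\}$ by the constant $-\eta$ to the rest of $U_j$. The result is subharmonic near the closure of a smoothly bounded Runge domain $V\supset\overline{U_{j+1}}$. On $V$ it is a harmonic function minus the Green potential of a measure carried by the curve $\{h_j=-\eta\}\subset U_j$.

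Replace this measure by a finite sum of point masses on the curve, with positive rational weights. The change near $V_j$ can be made arbitrarily small. Next add a small harmonic function, given by the Behnke--Stein theorem, so that all periods of the conjugate differential lie in $2\pi\mathbb Q$. An integer multiple of the new function is then $\log|f|$ for some $f\in\Hol(V)$. By Runge's theorem we may take $f\in\Hol(M)$. A further small perturbation makes its critical points near $V_j$ nondegenerate.

Now fix thin disjoint closed collars around the curves $\partial U_j$. On the $j$th collar we require that $\nabla h_j\ne0$. For $j>1$ we also require that $\langle\nabla h_{j-1},\nabla h_j\rangle>0$ there, and that $h_{j-1}$ be positive and larger than all its critical values in $V_{j-1}$. Choose $f_j$ so that the above approximation of $h_j$ is close enough, in the $C^1$ sense, on $V_j$ and the two adjacent collars. In the $j$th collar the set $\{|f_j|=1\}$ is a small perturbation of $\partial U_j$, and it bounds a domain $\Omega_j$. The maximum principle gives $|f_j|<1$ in $\Omega_j$. The inequalities in (L1)--(L3) follow from those for $h_j$. Saddles occur only near critical points of $h_j$.
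\end{proof}

\begin{lemma}\label{spray}
Let $(\Omega,f)$ be a lemniscate, and let $s:\Omega\to\C^2$ be holomorphic with $\det(s,s')\not\equiv0$. There are loops $\gamma_1,\dots,\gamma_\nu$ forming a basis of $H_1(\Omega,\mathbb Z)$, and a linear map $\xi\mapsto A_\xi$ from $\C^{3\nu}$ to $\Hol(M)^2$, such that
$$\xi\longmapsto\Bigl(\int_{\gamma_i}Q(s+A_\xi)\,\omega\Bigr)_{i=1}^\nu$$
has invertible differential at $0$.
\end{lemma}

\begin{proof}
Choose piecewise smooth loops forming a bouquet $\Gamma$ onto which $\Omega$ deformation retracts. Then $M\setminus\Gamma$ has no relatively compact component, so $\Hol(M)$ is dense in $C(\Gamma)$ by the Mergelyan--Bishop theorem \cite{bishop}. If the lemma fails, there are $y_1,\dots,y_\nu\in\C^3$, not all zero, such that $\sum_i\int_{\gamma_i}y_i\cdot dQ_s(A)\,\omega=0$ for all $A\in\Hol(M)^2$. By density this holds for all continuous $A$ on $\Gamma$. So $y_i\cdot dQ_s=0$ along $\gamma_i$. If $y_i\neq0$, this says that $s(\gamma_i)$ lies in the kernel of the nonzero quadratic form $y_i\cdot Q$. Hence $s$ takes its values in a line, a contradiction.
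\end{proof}

We will combine this lemma with a standard fact. If holomorphic maps $\C^d\to\C^d$ converge locally uniformly to a map with a nondegenerate zero at the origin, then they eventually have zeros which tend to the origin.

\section{Proof of the Theorem}

Let $(\Omega,f)$ be a lemniscate. A nonflat conformal minimal immersion $X=\re\int Q(s)\omega$ of $\Omega$ is {\em admissible} for $(\Omega,f)$ if $(Q(s)-Q(s_0))\omega$ is exact on $\Omega$ and
\begin{equation}\label{adm}
s=A+B\,S_0(f),
\end{equation}
where $A\in\Hol(M)^2$, $B\in\Hol(M)$, and $B$ has no zeros on $\partial\Omega$. The theorem rests on the following lemma, whose proof occupies Section \ref{sec:lemma}. The constant $C_0$ is defined in (\ref{C0}).

\begin{lemma}\label{key}
Let $(\Omega,f)\prec(\tO,\tf)$, and let $X$ be admissible for $(\Omega,f)$. Put $C=0$ if there are no saddles, and $C=C_0$ otherwise. Then there is a sequence of immersions $Y_k$, admissible for $(\tO,\tf)$, such that:
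\begin{enumerate}
\item[(a)] $Y_k\to X$ uniformly on compact subsets of $\Omega$.
\end{enumerate}
Moreover, for every $\epsilon>0$ there are a compact set $E\subset\Omega$ and a number $R_0$ such that, for all large $k$:
\begin{enumerate}
\item[(b)] $|Y_k|\ge1/\epsilon$ on $\tO\setminus E$;
\item[(c)] $|K_{Y_k}||Y_k|^2\le C+\epsilon$ on $\tO\setminus E$;
\item[(d)] $\Ar_{Y_k}(R)\le\epsilon R^2\Theta(R)$ for all $R\ge R_0$.
\end{enumerate}
\end{lemma}

The point is that $E$ and $R_0$ do not depend on $k$. So the approximation in (a) can be improved at no cost in area or curvature.

\begin{remark}\label{self}
Letting $k\to\infty$ and using Fatou's lemma, we see that $X$ itself satisfies (b), (c) and (d), with $\Omega$ in place of $\tO$.
\end{remark}

Fix a compact set $E_0\subset M$ and $\delta>0$. Take lemniscates $(\Omega_j,f_j)$ as in Lemma \ref{exh}, with $E_0\subset\Omega_1$, and put $\Omega_0=\emptyset$. In the rest of this section $C=0$ if $M$ has finite topology, and $C=C_0$ otherwise. The Gauss image of $\partial\Omega_1$ under $X_0$ is not the whole sphere. So, after acting on $s_0$ by an element of $SU(2)$, which amounts to a rotation of $\R^3$, we may assume that $v_0$ has no zeros on $\partial\Omega_1$.

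For $j\geq1$ we construct immersions $X_j$, admissible for $(\Omega_j,f_j)$, compact sets $E_j\subset\Omega_j$ and numbers $R_j\ge1$ with the following properties:
\begin{enumerate}[\bf ({T}1)$_{j}$]
\item $E_{j-1}\cup\overline{\Omega_{j-1}}\subset E_j$;
\item $|X_j-X_{j-1}|<2^{-j}\delta$ and $|dX_j|\ge(1-2^{-j})|dX_{j-1}|$ on $E_{j-1}$;
\item $\inf_{\Omega_j\setminus E_i}|X_j|>i$, for $1\le i\le j$;
\item $\sup_{\Omega_j\setminus E_i}|K_{X_j}||X_j|^2<C+1/i$, for $1\le i\le j$;
\item $\sup_{R\ge R_i}\Ar_{X_j}(R)/(R^2\Theta(R))<1/i$, for $1\le i\le j$.
\end{enumerate}

To begin, apply Lemma \ref{spray} to $s_0$ on $\Omega_1$, and consider $s_0+A_\xi+S_\ell(f_1)$ for large odd $\ell$. This map has the form (\ref{adm}) with $B=1$. By Lemma \ref{gap}(b), there are parameters $\xi=\xi_\ell\to0$ for which it gives the same periods as $s_0$. It then converges to $s_0$ on compact subsets of $\Omega_1$. It has no zeros in a fixed collar of $\partial\Omega_1$ by Lemma \ref{gap}(c), and no zeros elsewhere by this convergence. For large $\ell$, and a suitable constant of integration, we obtain an admissible $X_1$ satisfying (T2)$_1$. Remark \ref{self} provides $E_1$ and $R_1$.

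Assume that the first $j$ terms have been found. Let $Y_k$ be given by Lemma \ref{key} for $X_j$ and $(\Omega_j,f_j)\prec(\Omega_{j+1},f_{j+1})$. Let $E$ and $R_0$ correspond to $\epsilon=1/(2j)$. We check that, for large $k$, the immersion $Y_k$ satisfies the inequalities in (T3)$_{j+1}$--(T5)$_{j+1}$ with $i\le j$.

The first two hold outside $E$ by (b) and (c). They hold on $E\setminus E_i$ by (a), since harmonic maps converge together with their derivatives. The third holds for $R\ge R_0$ by (d). To treat $R\leq R_0$, apply (b) with a smaller $\epsilon$. It shows that the sets $\{|Y_k|\le R_0\}$ lie in a fixed compact subset of $\Omega_j$ for large $k$. The level sets of $|X_j|$ have zero area. Hence the monotone functions $\Ar_{Y_k}$ converge on $[0,R_0]$ to the continuous function $\Ar_{X_j}$, and so they converge uniformly. Now (T5)$_j$ gives the remaining inequality.

We put $X_{j+1}=Y_k$, with $k$ so large that (T2)$_{j+1}$ holds too. Remark \ref{self}, applied to $X_{j+1}$, provides $E_{j+1}$ and $R_{j+1}$ for which (T1)$_{j+1}$ and the inequalities with $i=j+1$ hold. This finishes the recursion.

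By (T1) and (T2), the maps $X_j$ converge on compact sets to a conformal harmonic map $X:M\to\R^3$. It has the following properties:
\begin{itemize}
\item $X$ is an immersion, because $|dX|\ge|dX_j|\prod_{i>j}(1-2^{-i})>0$ on $E_j$.
\item $|X-X_0|<\delta$ on $E_0$. Also, $X$ has the flux of $X_0$, because every $X_j$ does.
\item $X$ is proper, because $|X|\ge i$ outside $E_i$ by (T3).
\item $|K_X||X|^2\le C+1/i$ outside $E_i$ by (T4). This gives (ii) and (iii).
\item $\Ar_X(R)\le R^2\Theta(R)/i$ for $R\ge R_i$, by (T5) and Fatou's lemma. This gives (i).
\end{itemize}
Theorem \ref{main} is proved.

\begin{remark}
The disk needs no recursion. Work in $M=\C$ with $\omega=dz$ and $(\D,z)\prec(2\D,z/2)$. For large odd $\ell$, Lemma \ref{gap}(c) shows that
$$X(z)=\re\int_0^zQ\bigl((0,1)+S_\ell(\zeta)\bigr)\,d\zeta,\qquad z\in\D,$$
is admissible. By Remark \ref{self}, this explicit immersion of $\D$ is proper and satisfies (i) and (iii).
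\end{remark}

\begin{remark}\label{sharp}
The two sharpness statements in the introduction follow from known arguments. Let $X:M\to\R^3$ be any proper conformal minimal immersion.

Suppose that $\Ar_X(R)=O(R^2\Theta(R))$ and that (\ref{dini}) fails. Let $\varphi$ equal $1$ for $t\leq a$ and $0$ for $t\geq b$, with derivative proportional to $1/\Theta(e^t)$ in between. By (\ref{flux}) and the coarea formula, the energy of $\varphi(\log|X|)$ is at most a constant times $(\int_a^bdt/\Theta(e^t))^{-1}$. This tends to $0$ as $b\to\infty$, so $M$ is parabolic.

Suppose instead that $\limsup|K_X||X|^2<1$, and compare \cite{bjm}. The eigenvalues of the Hessian of $\frac12|X|^2$ are at least $1-|X||K_X|^{1/2}$. So all critical points above some level are nondegenerate minima. Each of them would create a component of the sublevel sets that never merges with another one. Since $M$ is connected, there are no critical points above a high enough level, and $M$ has finite topology.
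\end{remark}

\section{Proof of Lemma \ref{key}}\label{sec:lemma}

We cut the series in (\ref{adm}) at its $k$th term. That term dominates all the earlier ones outside $\overline\Omega$, and we modify it in two ways. A polynomial factor closes the new periods, and a lacunary series in $\tf$ sends $\partial\tO$ to infinity. We then obtain (b), (c) and (d) by rescaling. We start with the polynomial factor.

\subsection{The model at a saddle}

Let $\alpha=1-\ii\sqrt2$ and $\beta=3-\ii\sqrt6$, so that $\alpha^2=2\alpha-3$ and $\beta^2=6\beta-15$. For $w\in\C$ define
$$P(w)=(P_1,P_2)=(w^2-\alpha,\ w^3-\beta w),\qquad s_*(w)=e^{-w^2/4}P(w).$$
For functions of $w$, a prime denotes $d/dw$. Consider the polynomials
\begin{align*}
\phi_1&=w^3-\alpha^2w,\\
\phi_2&=w^4+(4-\alpha-\beta)w^2+(\alpha-2)(\beta-2)+4,\\
\phi_3&=w^5+(5-2\beta)w^3 .
\end{align*}
The operator $\phi\mapsto w\phi-\phi'$ takes them to $P_1^2$, $P_1P_2$ and $P_2^2$, respectively. Therefore
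$$G=e^{-w^2/2}F,\qquad F=-\bigl(\phi_1-\phi_3,\ \ii(\phi_1+\phi_3),\ 2\phi_2\bigr),$$
satisfies $G'=Q(s_*)$. We need four properties.

\paragraph{(M1)} {\em The maps $s_*$, $s_*'$ and $G$ have no zeros.}

For $s_*$ this holds because $\alpha\neq0,\beta$. Next,
$$s_*'=-\tfrac12e^{-w^2/4}\bigl(w(w^2-\alpha-4),\ w^4-(\beta+6)w^2+2\beta\bigr).$$
The second polynomial equals $2\beta$ at $w=0$. When $w^2=\alpha+4$ it equals $4\alpha-11-\beta(\alpha+2)$, which is nonzero since $|4\alpha-11|^2=81$ and $|\beta(\alpha+2)|^2=165$. Finally, $\alpha^2\ne2\beta-5$, so the only common zero of $\phi_1$ and $\phi_3$ is $w=0$. There $\phi_2\neq0$, since $|(\alpha-2)(\beta-2)|^2=21$.

\paragraph{(M2)} {\em The following constant is finite:}
\begin{equation}\label{C0}
C_0=\sup_{\C}\frac{4|\det(s_*,s_*')|^2|G|^2}{|s_*|^8}=\sup_\C\frac{4|\det(P,P')|^2|F|^2}{|P|^8}.
\end{equation}
Indeed, the last quotient is continuous, and it is $O(|w|^{-6})$ at infinity.

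\paragraph{(M3)} {\em There is a finite subset $\mathcal E$ of the unit circle such that $\re(\eta G)$ has no zeros when $|\eta|=1$ and $\eta\notin\mathcal E$.}

Let $Z$ be the set where $G$ is a complex multiple of a real vector. A zero of $\re(\eta G)$ lies in $Z$. Since $G\neq0$, each point of $Z$ is a zero for only two values of $\eta$. So it is enough to show that $Z$ is finite.

The set $Z=\{\re F\times\im F=0\}$ is real algebraic. It is bounded, because the leading coefficient $(1,-\ii,0)$ of $F$ is not a multiple of a real vector. If $Z$ were infinite, it would contain a regular analytic semialgebraic arc. Along a subarc write $G=e^{\ii\vartheta}y$, with $\vartheta$ real and $y\in\R^3\setminus\{0\}$. The derivative $e^{\ii\vartheta}(\dot y+\ii\dot\vartheta y)$ is a nonzero null vector. This forces $\dot\vartheta\neq0$ and $y\cdot\dot y=0$. Thus $|G|$ is constant, that is, $|F|^2=c\,e^{\re (w^2)}$ on the subarc, with $c>0$.

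The exponential function is not algebraic on any interval, so $\re (w^2)$ is constant on the subarc. Hence $Z$ contains a piece of a line or of a branch of a hyperbola. By analyticity it contains the whole line or branch, which contradicts boundedness.

\paragraph{(M4)} {\em For $\tau\in\C^3$ put $P_\tau(w)=P(w)+(\tau_1+\tau_2w,\ \tau_3w)$. Then
$$\Pi(\tau)=\int_\R e^{-w^2/2}Q(P_\tau(w))\,dw$$
has a nondegenerate zero at $\tau=0$.}

We have $\Pi(0)=0$ because $G$ tends to $0$ at both ends of $\R$. Write $P_\tau=(u,v)$. Up to an invertible linear map, $\Pi$ consists of the averages of $u^2$, $uv$ and $v^2$ for the standard Gaussian measure. Their differentials at $0$ are $2(1-\alpha)\,d\tau_1$, $(3-\beta)\,d\tau_2$ and $2(3-\beta)\,d\tau_3$.

\subsection{Definition of $Y_k$}

Let $s=A+BS_0(f)$ define $X$, and let $\gamma_i$ and $A_\xi$ be given by Lemma \ref{spray}. Let $\Sigma$ be the set of saddles. Around each $p\in\Sigma$ choose a holomorphic coordinate $x$, centered at $p$, in which
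$$f=f(p)\,e^{-x^2/4}.$$
Put $\omega_p=(\omega/dx)(p)$. Choose $g\in\Hol(M)$ whose zero set is $\Sigma$, with $g=x+O(x^2)$ at each saddle. If $\Sigma=\emptyset$, take $g=1$. Choose also $\chi_p\in\Hol(M)$ equal to $1$ at $p$ and to $0$ at the other saddles.

By (L2) and (L3), the downward gradient flow of $\log|f|$ retracts $\tO$ onto a compact sublevel set of $|f|$ in $\tO$ which contains $\overline\Omega\cup\Sigma$ in its interior. Up to homotopy, this set is $\overline\Omega$ with one $1$-cell attached for each saddle. In particular, the sets $\{z\in\tO:|f(z)|<|f(p)|\}$ are connected. We can therefore complete a short real segment $-x_0\le x\le x_0$ to a loop $\gamma_p\subset\tO$ on which $|f|<|f(p)|$ except at $p$. The loops $\gamma_i$ and $\gamma_p$ generate $H_1(\tO,\mathbb Z)$.

From now on $k$ is a large odd integer, $N=n_k$, and $\ell$ is the least odd integer with $\ell\ge\sqrt k$. For $|\lambda|=1$ put
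$$\Lambda_{k,p}=\lambda^2c_k^2f(p)^{2N}N^{-7/2}\omega_p .$$
Note that $|\Lambda_{k,p}|\to\infty$. We restrict $k$ to a subsequence along which the limits $\eta_p=\lim\Lambda_{k,p}/|\Lambda_{k,p}|$ exist. Then we fix $\lambda$ so that
\begin{equation}\label{phase}
\eta_p\notin\mathcal E\qquad\text{for all }p\in\Sigma .
\end{equation}

Given parameters $\xi\in\C^{3\nu}$ and $\tau^p\in\C^3$, $p\in\Sigma$, let $\tau=\sum_p\chi_p\tau^p$. We define on $\tO$
\begin{equation}\label{sk}
\begin{split}
s_k={}&A+A_\xi+B\sum_{m<k}c_mf^{n_m}e_m\\
&+\lambda c_kf^N\Bigl(N^{-3/2}P_\tau(\sqrt N\,g)+S_\ell(\tf)\Bigr).
\end{split}
\end{equation}
This has the form (\ref{adm}) for $(\tO,\tf)$, with $\lambda c_kf^N$ in place of $B$. The estimates below are uniform for bounded parameters. First,
\begin{equation}\label{cube}
N^{-3/2}P_\tau(\sqrt N\,g)\to(0,g^3)\quad\text{uniformly on compact subsets of }M.
\end{equation}
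By Lemma \ref{gap}(b), it follows that $s_k\to s+A_\xi$ on compact subsets of $\Omega$.

Where $|f|>1$ we write
\begin{equation}\label{out}
s_k=\lambda c_kf^N\Bigl(N^{-3/2}P_\tau(\sqrt N\,g)+\Delta_k+S_\ell(\tf)\Bigr).
\end{equation}
Here $\Delta_k$ is holomorphic on $\{|f|>1\}\subset M$. On compact subsets of that set $\Delta_k=O(k|f|^{-q_k})$, because $1\leq c_m\le c_k$ and $N-n_m\ge q_k$ for $m<k$. By (\ref{seq}), $q_k/k\to\infty$ and $N=O(k^4)$. So $N^{3/2}\Delta_k\to0$ there. Likewise, $N^{3/2}S_\ell(\tf)\to0$ on compact subsets of $\tO$, by Lemma \ref{gap}(b). Hence
\begin{equation}\label{mid}
s_k=\lambda c_kN^{-3/2}f^N\bigl(P_\tau(\sqrt N\,g)+o(1)\bigr)
\end{equation}
on compact subsets of $\tO\setminus\overline\Omega$. The error term is holomorphic, so its derivative also tends to $0$.

We now compute the new periods. We claim that
\begin{equation}\label{per}
\frac1{\Lambda_{k,p}}\int_{\gamma_p}\bigl(Q(s_k)-Q(s_0)\bigr)\,\omega\longrightarrow\Pi(\tau^p).
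\end{equation}
On the segment $-x_0\le x\le x_0$ substitute $w=\sqrt N\,x$. By (\ref{mid}), the form $Q(s_k)\omega/\Lambda_{k,p}$ converges to $e^{-w^2/2}Q(P_{\tau^p}(w))\,dw$, uniformly for bounded $w$. It is dominated by a constant times $e^{-w^2/2}(1+|w|)^6|dw|$. So this segment contributes $\Pi(\tau^p)$ in the limit. On the rest of $\gamma_p$ we have $\max\{1,|f|\}\le a$ for some $a<|f(p)|$, and so $|s_k|=O(kc_ka^N)$. This part contributes $O\bigl(k^2N^{7/2}(a/|f(p)|)^{2N}\bigr)$, which tends to $0$. The integral of $Q(s_0)\omega$ does not depend on $k$. This proves (\ref{per}).

Consider the holomorphic map of the parameters $(\xi,(\tau^p))$ whose components are the left sides of (\ref{per}) and the integrals of $(Q(s_k)-Q(s_0))\omega$ along the $\gamma_i$. It converges locally uniformly to a product map. This limit has a nondegenerate zero at the origin, by (M4), Lemma \ref{spray} and the admissibility of $X$. So there are parameters, tending to $0$ as $k\to\infty$, for which $(Q(s_k)-Q(s_0))\omega$ is exact on $\tO$. We fix these parameters and a point $z_0\in\Omega$, and define
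$$Y_k(z)=X(z_0)+\re\int_{z_0}^zQ(s_k)\,\omega,\qquad z\in\tO .$$
Property (a) holds, and so $Y_k$ is nonflat for large $k$. For admissibility it remains to see that $s_k$ has no zeros. This will follow from the next step.

\subsection{The rescaled spinors}

A sequence of points $z_k\in\tO$, indexed by a subsequence of our values of $k$, is {\em escaping} if it leaves every compact subset of $\Omega$.

\begin{claim}\label{blow}
Every escaping sequence has a subsequence with the following property. There are nonzero complex numbers $b_k$ and $\rho_k$, with $\rho_k\to0$ and with $r_k=b_k^2\rho_k$ real and tending to $+\infty$, such that
$$b_k^{-1}s_k(z_k+\rho_kw)\longrightarrow\hat s(w)$$
uniformly on compact subsets of $\C$. The limit is of one of two types:
\begin{enumerate}[(I)]
\item $\hat s(w)=e^w\hat\sigma$, where $\hat\sigma\in\C^2$ is a unit vector;
\item $\hat s(w)=\eta_p^{1/2}s_*(w+w_0)$, where $p\in\Sigma$ and $w_0\in\C$.
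\end{enumerate}
\end{claim}

\begin{proof}
To obtain a limit of type (I), it is enough to show that $s_k(z_k)\ne0$ and to find complex numbers $\kappa_k\to\infty$ such that
\begin{equation}\label{ode}
s_k'=\kappa_ks_k+o(|\kappa_k||s_k|)\quad\text{at }z_k+w/\kappa_k,\text{ uniformly for bounded }w.
\end{equation}
Indeed, take $\rho_k=1/\kappa_k$, and take $b_k$ of modulus $|s_k(z_k)|$ with $b_k^2\rho_k>0$. Gronwall's inequality then gives convergence along a subsequence. In this situation $r_k=|s_k(z_k)|^2/|\kappa_k|$.

We may assume that $z_k$ converges to a point $z_\infty$ in the closure of $\tO\setminus\Omega$. After passing to a subsequence, one of four cases occurs. In each case we also record a lower bound for $r_k$, which shows that $r_k\to\infty$.

\medskip\noindent{\em Case 1: $z_\infty\in\partial\Omega$.}
Write (\ref{sk}) as $s_k=A+A_\xi+\sum_{i\le k}c_if^{n_i}\sigma_i$. Here $\sigma_i=Be_i$ for $i<k$. Near $\partial\Omega$ the last coefficient $\sigma_k$ tends to $\lambda(0,g^3)=\lambda g^3e_k$, by (\ref{cube}) and Lemma \ref{gap}(b). So, on a fixed neighborhood of $z_\infty$, the maps $\sigma_i$ and $\sigma_i'$ are uniformly bounded, and $|\det(\sigma_i,\sigma_{i+1})|$ is bounded away from zero.

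Put $t=\log|f|$, and let $m$ be the largest index with $m\le k-1$ and $d_m\le t$. Put
$$W=\max_{i\le k}e^{L_i(t)}\ge e^{H_m}.$$
At points tending to $z_\infty$ we have $m\to\infty$. By Lemma \ref{gap}(a), the terms of $s_k$ other than those of indices $m$ and $m+1$ add up to $o(W)$. Their derivatives add up to $o(n_mW)$. Since $n_{m+1}/n_m\to1$, we obtain
$$|s_k|\asymp W,\qquad s_k'=n_m\frac{f'}f\,s_k+o(n_mW).$$
Let $\kappa_k$ be the value of $n_mf'/f$ at $z_k$. Moving from $z_k$ to $z_k+w/\kappa_k$ changes $t$ by $O(1/n_m)$. By (\ref{long}), it changes $m$ by at most one. So (\ref{ode}) holds. Since $n_m=O(m^4)$, we have at $z_k$
\begin{equation}\label{r1}
|\kappa_k|\asymp n_m,\qquad r_k/W\to\infty .
\end{equation}

\medskip\noindent{\em Case 2: $z_\infty\in\tO\setminus\overline\Omega$ and $\sqrt N|g(z_k)|\to\infty$.}
The function $f'/(fg)$ is holomorphic and has no zeros near $z_\infty$. Let $\kappa_k=N(f'/f)(z_k)$. Then $|\kappa_k|\asymp N|g(z_k)|$, and so $1/|\kappa_k|=o(|g(z_k)|)$. Hence $g$ and $f'/f$ change by a factor $1+o(1)$ between $z_k$ and $z_k+w/\kappa_k$.

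At these points the last factor $T$ in (\ref{mid}) satisfies $|T|\asymp N^{3/2}|g|^3$ and $|T'|=O(N^{3/2}|g|^2)$. Thus $|T'|/|T|=O(1/|g|)=o(|\kappa_k|)$, and (\ref{ode}) follows. Moreover, $r_k$ is at least a positive constant times $c_k^2N^{-4}$. Since $c_k\ge e^{H_k}$ and $N=O(k^4)$,
\begin{equation}\label{r2}
r_k/c_k\to\infty .
\end{equation}

\medskip\noindent{\em Case 3: $z_\infty=p\in\Sigma$ and $\sqrt N\,x(z_k)\to w_0\in\C$.}
Take $\rho_k=\omega_p/\sqrt N$, so that $\sqrt N\,x(z_k+\rho_kw)\to w_0+w$. Take
$$b_k=\lambda c_kN^{-3/2}f(p)^N\bigl(\Lambda_{k,p}/|\Lambda_{k,p}|\bigr)^{-1/2},$$
with a convergent choice of the square roots. Since the parameters tend to $0$, formula (\ref{mid}) gives a limit of type (II). Here $r_k=|\Lambda_{k,p}|$, so (\ref{r2}) holds again.

\medskip\noindent{\em Case 4: $z_\infty\in\partial\tO$.}
On a neighborhood of $z_\infty$ in $M$, the map $\sigma=N^{-3/2}P_\tau(\sqrt N\,g)+\Delta_k$ converges to $(0,g^3)$, together with its derivative. Also $g(z_\infty)\neq0$. So we can apply Lemma \ref{gap}(c) to (\ref{out}), with $\zeta=\tf$. Let $m$ and $\widetilde W$ be as in that lemma. Since $n_\ell/N\le\ell/k\to0$, we obtain
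$$|s_k|\asymp c_k|f|^N\widetilde W,\qquad s_k'=\Bigl(N\frac{f'}f+n_m\frac{\tf'}{\tf}\Bigr)s_k+o\bigl((N+n_m)|s_k|\bigr).$$
Let $\kappa_k$ be the value at $z_k$ of the coefficient of $s_k$. By (L2), the quotient of $f'/f$ and $\tf'/\tf$ has positive real part at $z_\infty$. Therefore $|\kappa_k|\asymp N+n_m$.

Moving from $z_k$ to $z_k+w/\kappa_k$ changes $\log|\tf|$ by $O(1/n_m)$. By (\ref{long}), the point stays in $\tO$ and $m$ changes by at most one. So (\ref{ode}) holds. Finally, $\widetilde W\ge e^{H_m}$ if $m>\ell$, while $n_m\le N$ if $m=\ell$. Thus $c_k\widetilde W/(N+n_m)\to\infty$, and we have at $z_k$
\begin{equation}\label{r4}
|\kappa_k|\asymp N+n_m,\qquad r_k/(c_k\widetilde W)\to\infty .
\end{equation}
The claim is proved.
\end{proof}

Zeros of the maps $s_k$ cannot accumulate in $\Omega$, since $s_k\to s$ there. By Claim \ref{blow}, they cannot form an escaping sequence either. So $s_k$ has no zeros for large $k$, and $Y_k$ is admissible.

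\subsection{The rescaled immersions}

In the situation of Claim \ref{blow}, put
$$\widehat G(w)=\tfrac12e^{2w}Q(\hat\sigma)\ \text{ for type (I)},\qquad\widehat G(w)=\eta_pG(w+w_0)\ \text{ for type (II)}.$$
Then $\widehat G'=Q(\hat s)$, and therefore
\begin{equation}\label{incr}
\frac{Y_k(z_k+\rho_kw)-Y_k(z_k)}{r_k}\longrightarrow\re\widehat G(w)-\re\widehat G(0).
\end{equation}
This determines the rescaled surface up to a translation. We now determine the translation.

\begin{claim}\label{pos}
In the situation of Claim \ref{blow}, $Y_k(z_k)/r_k\to\re\widehat G(0)\neq0$.
\end{claim}

\begin{proof}
The vector $\re\widehat G(0)$ has norm $\frac12$ for type (I). For type (II) it is nonzero by (\ref{phase}) and (M3).

Put $\mu_k=|s_k|^3/|s_k'|$ and $\hat\mu=|\hat s|^3/|\hat s'|$. The function $\hat\mu$ is finite and positive; for type (II) this is (M1). We have
\begin{equation}\label{mu}
\mu_k(z_k+\rho_kw)/r_k\to\hat\mu(w).
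\end{equation}
For both types, $\hat\mu(w)$ and $\widehat G(w)$ tend to $0$ as $w\to-\infty$ along the real axis.

We assert that there are a compact set $E'\subset\Omega$ and a constant $C_1$ such that the following holds for all large $k$ and all $z\in\tO\setminus E'$. First, $1\le\mu_k(z)<\infty$. Second, there is a point $z^*\in\tO$ with
\begin{equation}\label{step}
\mu_k(z^*)\le\tfrac12\mu_k(z),\qquad|Y_k(z^*)-Y_k(z)|\le C_1\mu_k(z).
\end{equation}
If not, there is an escaping sequence at which the assertion fails, with constants $C_1$ tending to infinity. Apply Claim \ref{blow} to that sequence, and fix $w$ with $\hat\mu(w)<\frac12\hat\mu(0)$. By (\ref{mu}), $\mu_k(z_k)$ is finite for large $k$ and tends to infinity. By (\ref{incr}) and (\ref{mu}), the points $z^*=z_k+\rho_kw$ satisfy (\ref{step}) with a fixed constant. This is a contradiction.

Starting from any $z\in\tO\setminus E'$, repeat the step $z\mapsto z^*$. Each step at least halves $\mu_k$, and $\mu_k\ge1$ outside $E'$. So we reach $E'$ after finitely many steps. Adding the inequalities (\ref{step}) and using (a), we find
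\begin{equation}\label{upper}
|Y_k(z)|\le2C_1\mu_k(z)+\max_{E'}|Y_k|\le C_2\,\mu_k(z),\qquad z\in\tO\setminus E',
\end{equation}
where $C_2$ does not depend on $k$.

Return to the sequence in the claim. For each fixed $w$, the points $z_k+\rho_kw$ eventually lie outside $E'$. By (\ref{mu}) and (\ref{upper}), the vectors $Y_k(z_k)/r_k-\re\widehat G(0)$ are bounded. Let $y$ be one of their limit points. Then (\ref{incr}), (\ref{mu}) and (\ref{upper}) give
$$|\re\widehat G(w)+y|\le C_2\,\hat\mu(w)\qquad\text{for all }w\in\C.$$
Letting $w\to-\infty$, we get $y=0$.
\end{proof}

\subsection{Verification of the estimates}

\paragraph{Properties {\em (b)} and {\em (c)}:}
If one of them fails for some $\epsilon$, then it fails along an escaping sequence. Apply Claims \ref{blow} and \ref{pos} to that sequence. We get $|Y_k(z_k)|\asymp r_k\to\infty$. By (\ref{curv}), we also get
$$|K_{Y_k}(z_k)|\,|Y_k(z_k)|^2\longrightarrow\frac{4|\det(\hat s(0),\hat s'(0))|^2}{|\hat s(0)|^8}\,|\re\widehat G(0)|^2 .$$
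This limit is $0$ for type (I). For type (II), which occurs only when there are saddles, it is at most $C_0$ by (\ref{C0}). So neither property can fail.

\paragraph{Property {\em (d)}:}
Suppose that it fails for some $\epsilon$. Then, along a subsequence, there are radii $R_k\to\infty$ with $\Ar_{Y_k}(R_k)>\epsilon R_k^2\Theta(R_k)$. Define $j=j(k)\to\infty$ by
$$e^{H_{j-1}}\le R_k<e^{H_j},$$
so that $\theta_j\le\Theta(R_k)$. We may assume that either $j\le k$ for all $k$, or $j>k$ for all $k$. Put
$$D_k=\begin{cases}\{z\in\Omega:\log|f(z)|<t_j\}&\text{if }j\le k,\\[2pt]
\{z\in\tO:\log|\tf(z)|<t_j\}&\text{if }j>k.\end{cases}$$
Since $t_j\to0$, the boundaries $\partial D_k$ are smooth for large $k$, and their lengths for $|\omega|$ are bounded. Every sequence $z_k\in\tO\setminus D_k$ is escaping. Along a subsequence, Claims \ref{blow} and \ref{pos} give
$$|Y_k(z_k)|\asymp r_k,\qquad|s_k(z_k)|^2/|Y_k(z_k)|\asymp1/|\rho_k|.$$
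We estimate these quantities in the two situations.

\begin{itemize}
\item Suppose that $j\le k$. In Case 1 we have $\log|f(z_k)|\ge t_j$, and so $W\ge e^{H_j}$. In the other cases we use $c_k\ge e^{H_j}$. Thus $r_k/R_k\to\infty$ by (\ref{r1}), (\ref{r2}) and (\ref{r4}). If $z_k\in\partial D_k$, we are in Case 1 with $m=j-1$, and so $1/|\rho_k|=O(n_j)$.

\item Suppose that $j>k$. Then we are in Case 4, and $\widetilde W\ge e^{H_j}$ because $j>\ell$. Thus $r_k/R_k\to\infty$ by (\ref{r4}). If $z_k\in\partial D_k$, then $m=j-1$, and so $1/|\rho_k|\asymp N+n_{j-1}=O(n_j)$.
\end{itemize}

These conclusions hold along a subsequence of any such sequence $z_k$. It follows that $|Y_k|>R_k$ on $\tO\setminus D_k$ for all large $k$, and that
$$\max_{\partial D_k}\frac{|s_k|^2}{|Y_k|}=O(n_j).$$
Now (\ref{area}) and (\ref{seq}) give
$$\Ar_{Y_k}(R_k)/R_k^2=O(n_j)=o(\theta_j)=o(\Theta(R_k)),$$
which contradicts the choice of $R_k$. Lemma \ref{key} is proved.

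\begin{thebibliography}{99}

\bibitem{ad} E. Abakumov and E. Doubtsov, {\em Moduli of holomorphic functions and logarithmically convex radial weights.} Bull. Lond. Math. Soc., 47 (2015), 519--532.

\bibitem{af1} A. Alarc\'on and F. Forstneri\v c, {\em Families of proper minimal surfaces.} Preprint, arXiv:2605.19883.

\bibitem{af2} A. Alarc\'on and F. Forstneri\v c, {\em The Calabi-Yau and Sullivan conjectures for minimal surfaces with symmetries.} Preprint, arXiv:2610.31847.

\bibitem{afl} A. Alarc\'on, F. Forstneri\v c and F. J. L\'opez, {\em Minimal surfaces from a complex analytic viewpoint.} Springer Monographs in Mathematics, Springer, 2021.

\bibitem{al} A. Alarc\'on and F. J. L\'opez, {\em Minimal surfaces in $\R^3$ properly projecting into $\R^2$.} J. Differential Geom., 90 (2012), 351--381.

\bibitem{bjm} G. P. Bessa, L. Jorge and J. F. Montenegro, {\em Complete submanifolds of $\R^n$ with finite topology.} Comm. Anal. Geom., 15 (2007), 725--732.

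\bibitem{bishop} E. Bishop, {\em Subalgebras of functions on a Riemann surface.} Pacific J. Math., 8 (1958), 29--50.

\bibitem{brito} F. F. de Brito, {\em Power series with Hadamard gaps and hyperbolic complete minimal surfaces.} Duke Math. J., 68 (1992), 297--300.

\bibitem{cmm} T. H. Colding, F. Mart\'{\i}n and W. P. Minicozzi II, {\em Minimal surfaces with rapid area growth.} Preprint, arXiv:2605.28504.

\bibitem{cm} T. H. Colding and W. P. Minicozzi II, {\em Height of minimal surfaces: sharp thresholds.} Preprint, arXiv:2610.23629.

\bibitem{fmm} L. Ferrer, F. Mart\'{\i}n and W. H. Meeks III, {\em Existence of proper minimal surfaces of arbitrary topological type.} Adv. Math., 231 (2012), 378--413.

\bibitem{forster} O. Forster, {\em Lectures on Riemann surfaces.} Graduate Texts in Mathematics 81, Springer, 1981.

\bibitem{gri} A. Grigor'yan, {\em Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds.} Bull. Amer. Math. Soc., 36 (1999), 135--249.

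\bibitem{mpr} W. H. Meeks III, J. P\'erez and A. Ros, {\em Local removable singularity theorems for minimal laminations.} J. Differential Geom., 103 (2016), 319--362.

\bibitem{morales} S. Morales, {\em On the existence of a proper minimal surface in $\R^3$ with the conformal type of a disk.} Geom. Funct. Anal., 13 (2003), 1281--1301.

\end{thebibliography}
\end{document}
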